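# Quantified Constraint Satisfaction on Partially Ordered Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantified constraint satisfaction problem (QCSP) on a fixed finite poset, which asks whether a given quantified conjunctive query is true in that poset. Our main result is that these problems are universal: the QCSP of every finite relational structure is polynomial-time equivalent to the QCSP of a poset of depth 3, and also to the QCSP of a reflexive undirected graph. This is the quantified counterpart of a theorem of Feder and Vardi. It yields posets whose QCSP is complete for each of NP, coNP, DP, $\Theta_2^{\mathrm P}$, $\Pi_2^{\mathrm P}$, and PSPACE. We complement it by a dichotomy for posets of depth 2, where the problem is either in P or NP-hard according to an explicit condition on the cover graph. Hence depth 3 is optimal unless NP = coNP.

## 1 Introduction

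*Motivation.* A *quantified conjunctive query* is a first-order sentence built from atoms using only $\forall$, $\exists$, and $\wedge$. Each finite structure $\mathbf A$ gives rise to the problem $\mathrm{QCSP}(\mathbf A)$ of deciding whether such a sentence is true in $\mathbf A$. Without universal quantifiers this is the constraint satisfaction problem (CSP), which is always in P or NP-complete [4, 20]. With universal quantifiers, no classification is known. Besides NP-complete and PSPACE-complete cases, Zhuk and Martin found cases complete for coNP, DP, and $\Theta_2^{\mathrm P}$ [22]. Zhuk found a $\Pi_2^{\mathrm P}$-complete case, and proved that every case is in $\Pi_2^{\mathrm P}$ or PSPACE-complete [21].

Bova, Ganian, and Szeider [3] investigated these queries on *posets*. They proved fixed-parameter tractability on posets of bounded width, NP-hardness on the four-element bowtie, and polynomial-time tractability on posets with an element between all minimal and all maximal elements. They closed with three questions. The first, whether the parameterized result extends to full first-order logic, was answered by Gajarský et al. [11], and the parameterized theory has since reached all monadically dependent graph classes [9]. The other two concern classical complexity. What is the exact complexity of evaluating these queries on posets? And how does the complexity of $\mathrm{QCSP}(\mathbf P)$ depend on the poset $\mathbf P$?

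Earlier results on graphs and digraphs suggest a simple answer to the last question. For partially reflexive forests [16], partially reflexive cycles [15], semicomplete digraphs [8], and reflexive tournaments [13], the QCSP is always in P or NP-hard. On the other hand, Feder and Vardi [10] showed that every CSP is equivalent to a CSP on a digraph (see also [6]), and to retraction problems for a poset and for a reflexive graph. Their encodings do not carry over to quantified queries. The encodings add auxiliary elements, over which universal variables would also range, and retraction problems need constants, which a bare poset does not have. To our knowledge, no analogous theorem was known for the QCSP, even for arbitrary digraphs.

*Contribution.* We prove that *for every finite structure $\mathbf A$ there are a poset $\mathbf P$ of depth at most 3 and a reflexive undirected graph $\mathbf G$ such that $\mathrm{QCSP}(\mathbf A)$, $\mathrm{QCSP}(\mathbf P)$, and $\mathrm{QCSP}(\mathbf G)$ are polynomial-time equivalent* (Theorem 1). Thus classifying the QCSP on posets, or on graphs with loops, amounts to classifying all QCSPs, and each of the complexity classes listed above occurs on a poset (Corollary 1).

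The reductions also preserve quantifier alternation. This determines the exact complexity asked for in [3]: evaluation on posets is PSPACE-complete, and its $\forall^*\exists^*$ fragment is $\Pi_2^{\mathrm P}$-complete, already on a fixed poset. (PSPACE-completeness alone also follows from a hardness criterion in [2] and the description of the surjective polymorphisms of the bowtie in [12].)

We then classify the posets of smaller depth. *If $\mathbf P$ has depth at most 2, then $\mathrm{QCSP}(\mathbf P)$ is in P when $\mathbf P$ is disconnected or its cover graph has a spanning tree of the same diameter, and is NP-hard otherwise* (Theorem 2). This contains the bowtie theorem of [3], and shows that the depth in Theorem 1 cannot be lowered unless NP = coNP (Corollary 2).

The proof of Theorem 1 runs as follows. As in [3], universal variables stand in for constants. The difficulty is that the universal player chooses their values. He can therefore switch parts of an instance on and off, and such choices can raise the complexity. We arrange that a single switch is all he ever needs.

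We first replace $\mathbf A$ by one reflexive relation (Proposition 1). We then spread this relation over a product of two fences, so that fewer coordinates of a tuple are visible as one moves away from two opposite corners. The corners carry the *ports*, which are the only moves allowed to the universal player for the time being. The relation is fully visible on a line joining the corners, and its interesting part lies close to one corner. In a true query the universal variables are far apart, so the parts activated by different variables do not interact (Lemma 7). Finally, we attach long fences to the ports, which makes all other universal moves useless (Lemma 8).

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. A *template* is a finite structure with at least two elements over a finite relational vocabulary. A relation is *reflexive* if it contains every constant tuple $\bar a=(a,\dots,a)$.

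*Quantified Constraints.* A *sentence* is a prenex sentence whose matrix is a conjunction of ato; equalities are allowed. A variable *precedes* another if it is quantified strictly earlier. Truth is characterized by the Hintikka game. Abelard assigns the universal variables and Eloise the existential ones, in the order of the prefix, and Eloise wins if the resulting assignment (the *play*) satisfies all atoms. If $\mathbf B$ is a surjective homomorphic image of a power of $\mathbf A$, then every sentence true in $\mathbf A$ is true in $\mathbf B$ [7].

For $D\subseteq A$ with $|D|\ge2$, we write $\mathrm{QCSP}(\mathbf A,D)$ for the variant in which universal variables range over $D$. The elements of $D$ are called *ports*.

A sentence is $\Pi_{2n}$ if its prefix consists of $2n$ alternating, possibly empty blocks, of which the first is universal. All reductions are polynomial-time and many-one, and we use the following conventions.

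- Input sentences have no equalities. Indeed, an equality between distinct variables either makes the sentence false (if the later variable is universal) or can be removed by substitution.
- To *reject* is to output $\forall x\forall x'(x=x')$.
- A conjunction of sentences is put in prenex form by merging corresponding blocks.
- Existential variables that a reduction introduces *for* a universal variable $x$ are quantified immediately after the universal block containing $x$.

With these conventions, every reduction in Sections 3 and 4 maps $\Pi_{2n}$ sentences to $\Pi_{2n}$ sentences, for each $n\ge1$.

*Partially Ordered Sets.* The *depth* of a poset is the maximum size of a chain. A poset is *connected* if its comparability graph is. The *bound graph* $\mathbf G(\mathbf P)$ of a poset $\mathbf P$ has the minimal elements of $\mathbf P$ as vertices, two of them being adjacent if they have a common upper bound. It is reflexive and undirected.

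The *fence* is the order $\preceq$ on $\mathbb Z$ in which every even number lies below its two neighbors. We let $\mathbf F_n$ denote its restriction to $\{0,\dots,n\}$. The maps $i\mapsto c\pm i$ with $c$ even are automorphisms of the fence. *Minima, maxima, and inequalities between integers always refer to the usual order.*

**Lemma 1.** *Let $\mathcal F$ be a finite nonempty set of integer-valued maps such that $f(v)\preceq f(v')$ for all $f\in\mathcal F$.*

1. *No $f,g\in\mathcal F$ satisfy both $f(v)<g(v)$ and $f(v')>g(v')$.*
2. *Some member of $\mathcal F$ is least at both $v$ and $v'$, and some member is greatest at both.*

*In particular, pointwise minima and maxima of monotone maps into the fence are monotone.*

*Proof.* In (1) we would have $f(v)+1\le g(v)\le g(v')+1\le f(v')\le f(v)+1$, with equality throughout. Then $f(v)\prec f(v')$ and $g(v)\prec g(v')$, so the consecutive integers $f(v)$ and $g(v)$ would both be even. For (2), minimize or maximize $f(v)+f(v')$ and apply (1). ∎

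An *$n$-labelling* of a sentence over $\{\le\}$ is a map $f$ from its variables to $\{0,\dots,n\}$ with $f(v)\preceq f(v')$ for every atom $v\le v'$. By Lemma 1, there is a largest $n$-labelling obeying any given nonnegative upper bounds on its values. It is computable in polynomial time: start from the bounds and, while some atom is violated, decrease the larger of its two values by one.

## 3 Reflexive Templates

In this section, we reduce the general case to that of a single reflexive relation.

**Proposition 1.** *For every template $\mathbf A$ there is a template $(B;R)$, with $R$ reflexive, such that $\mathrm{QCSP}(\mathbf A)$ and $\mathrm{QCSP}(B;R)$ reduce to each other.*

*Proof.* It suffices to find a template $\mathbf B$ with several reflexive relations. Their Cartesian product $R$ is then reflexive. It is a conjunction of these relations, and each of them is a projection of $R$.

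Let $A'=\{a'\mid a\in A\}$ be a disjoint copy of $A$. Put $H=A'\cup\{\mathsf{on},\mathsf{off}\}$ and $B=A\cup H\cup\{*\}$. The template $\mathbf B$ has the following *local* relations.

- The equivalence relation $F$ whose classes are $H$ and the singletons outside $H$.
- For each $m$-ary relation $S$ of $\mathbf A$, a relation $S^\circ$. It contains all constant tuples, and all tuples in $H^{m+1}$ except those of the form $(\mathsf{on},a_1',\dots,a_m')$ with $(a_1,\dots,a_m)\notin S$.

It also has three binary *remote* relations $N$, $M$, and $C$. Each contains all pairs outside $A\times H$. Within $A\times H$, they contain the pairs $(a,\mathsf{on})$, the pairs $(a,b')$, and the pairs $(a,a')$, respectively, where $a,b\in A$. All these relations are reflexive.

*From $\mathbf A$ to $\mathbf B$.* Given $\psi$, we build $\phi$ as follows.

- Add universal variables $f$ and $g$ at the front, and an existential variable $s$ for them, with atoms $F(f,s)$ and $N(g,s)$.
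- For each existential variable $y$ of $\psi$, put $\tilde y=y$ and add $F(f,y)$ and $M(g,y)$.
- For each universal variable $x$ of $\psi$, introduce an existential variable $\tilde x$, with atoms $F(f,\tilde x)$ and $C(x,\tilde x)$.
- Replace each atom $S(v_1,\dots,v_m)$ by $S^\circ(s,\tilde v_1,\dots,\tilde v_m)$.

If Abelard plays $f$ in $H$ and all other universal variables in $A$, then Eloise must set $s=\mathsf{on}$ and win the game for $\psi$ on the copy $A'$. Conversely, suppose that $\psi$ is true. If $f\notin H$, Eloise gives the value of $f$ to all her variables. If $f\in H$, she sets $s=\mathsf{on}$ and follows her strategy for $\psi$ on $A'$, reading any move outside $A$ as a fixed element of $A$. She wins in both cases.

*From $\mathbf B$ to $\mathbf A$.* Given $\phi$, partition its variables into *components*, connected through local atoms. In a winning play, the values in a component are $F$-equivalent. We simplify $\phi$ in three steps.

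1. If a component contains a universal variable that is not its first variable, we reject, since Abelard can leave the $F$-class of the first variable.
2. We delete every component without universal variables, together with all atoms that meet it, since Eloise satisfies these atoms by playing $*$. Each remaining component consists of a universal *leader* followed by existential variables.
3. We delete the remote atoms that lie inside one component, as the local atoms imply them. In every other remote atom we replace the first argument by its leader. This is sound because a variable is in $A$ exactly when its leader is, and then the two are equal.

For a component $K$, let $\phi_K$ retain the local atoms in $K$ and the remote atoms with second argument in $K$. These sentences share only universal variables, so $\phi$ is equivalent to their conjunction. It remains to translate one $\phi_K$.

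Let $z$ be the leader of $K$. If $z\notin H$, Eloise wins by copying $z$. So we may let $z$, and hence all of $K$, range over $H$. The other universal variables occur only as first arguments of remote atoms, so we may let them range over $A$. The remote atoms now have the forms $y=\mathsf{on}$, $y\in A'$, and $y=x'$.

We reject if $z$ is subject to one of these conditions, since Abelard can play $\mathsf{off}$. We also reject if some variable is required both to be $\mathsf{on}$ and to lie in $A'$. An existential variable that is subject to no such condition can be set to $\mathsf{off}$, which satisfies all its atoms. Every other existential variable is either fixed to $\mathsf{on}$ or ranges over $A'$.

Since $z$ precedes all existential variables of $\phi_K$, this sentence is the conjunction of the three sentences for $z=\mathsf{on}$, $z=\mathsf{off}$, and $z\in A'$. In each of them, every local atom is either true outright or is an atom of $\mathbf A$ read on $A'$. Identifying $A'$ with $A$, we obtain three sentences over $\mathbf A$. ∎

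## 4 Universality in Depth Three

In this section, we prove the main theorem. We define a poset $\mathbf Q$ with a set $D$ of ports (Section 4.1). We reduce the given problem to the bound graph of $\mathbf Q$ (Section 4.2), and we reduce the problem on $\mathbf Q$ back to the given one (Section 4.3). We then remove the restriction to ports (Section 4.4).

*In the rest of this section, $(A;R)$ is a template with $R\subseteq A^k$ reflexive, $a_0$ is a fixed element of $A$, and*
$$\rho=4k+5,\qquad \Delta=8k+12=2\rho+2.$$

### 4.1 The Poset

A *position* is a pair $t=(i,j)\in\{0,\dots,\Delta\}^2$, and its *height* is $i+j$. Positions carry two orders: the order $\preceq$ of $\mathbf F_\Delta\times\mathbf F_\Delta$, and the componentwise numerical order $\sqsubseteq$. We write $t\sqcup t'$ for the componentwise maximum. We define the *wire* $W$, and positions $\sigma_m$ and $\tau_m$ for $m\in[k]$, by
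$$W=\{(i,j)\mid i+j\le\Delta+1,\ j<\Delta\},$$
$$\sigma_m=(2k+4+2m,\ \Delta-2m),\qquad \tau_m=\sigma_m+(1,1).$$
The *visible coordinates* and the *admissible tuples* at a position $t$ are
$$I(t)=\begin{cases}[k]&\text{if } t\in W,\\ \{m\mid t\sqsubseteq\tau_m\}&\text{otherwise,}\end{cases}\qquad
R(t)=\begin{cases}\{\bar a\mid a\in A\}&\text{if $t$ has height}\le\Delta+2,\\ R&\text{otherwise.}\end{cases}$$
They have the following properties.

- **(P1)** If $t\sqsubseteq s$, then $I(s)\subseteq I(t)$ and $R(t)\subseteq R(s)$.
- **(P2)** $I(\sigma_m)=\{m\}$. Moreover, $I(i,j)=\emptyset$ if $j=\Delta$, or if $i>\rho$ and $(i,j)\notin W$.
- **(P3)** If $t\preceq t'$ and $t,t'\in W$, then $t\sqcup t'\in W$.

The first two are immediate. In (P3) we may assume that $t$ and $t'$ are $\sqsubseteq$-incomparable. Then both coordinates of $t$ are even, and $t'=t\pm(1,-1)$. So $t$ has height at most $\Delta$, and $t\sqcup t'$ has height at most $\Delta+1$.

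The elements of $\mathbf Q$ are the pairs $[t,w]$ with $w\in R(t)$, where $[t,w]$ and $[t,w']$ are identified if $w$ and $w'$ agree on $I(t)$. We put
$$[t,w]\le[t',w']\quad\text{if and only if}\quad t\preceq t'\ \text{ and }\ w,w'\text{ agree on } I(t\sqcup t').$$
This is well defined by (P1). If $I(t)=\emptyset$, there is a single element at $t$, and we denote it by $[t,w]$ for every $w\in A^k$.

If $t\sqsubseteq s$, then *raising* $[t,w]$ to $s$ gives the element $[s,w]$, which is also well defined by (P1).

**Lemma 2.** *$\mathbf Q$ is a connected poset of depth at most 3, and its minimal elements are those at positions with two even coordinates. Moreover, if $q\le q'$ are raised to positions $s\preceq s'$, respectively, then the resulting elements again satisfy $\le$.*

*Proof.* Let $t\preceq t'\preceq t''$. Each coordinate of $t'$ equals the corresponding coordinate of $t$ or of $t''$. Hence $t\sqcup t'$ and $t'\sqcup t''$ are both $\sqsubseteq t\sqcup t''$, and transitivity follows from (P1). Comparable elements at the same position are equal. This gives antisymmetry and the bound on the depth.

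An element with an odd coordinate lies above the element obtained by raising that coordinate by one, which gives the description of the minimal elements. Raising one coordinate at a time connects every element to the unique element at $(\Delta,\Delta)$. The last statement follows from (P1). ∎

The set $D$ of ports consists of the unique element $r$ at $(0,\Delta)$ and the elements $\ell_a=[(\Delta,0),\bar a]$ for $a\in A$. All ports are minimal.

The next lemma says that the value carried by $\ell_a$ cannot be shed without leaving the wire. An *$a$-element* is an element $[t,\bar a]$ with $t\in W$.

**Lemma 3.** *For each $a\in A$ there is a monotone map $h_a\colon\mathbf Q\to\mathbf F_\Delta$ with $h_a(\ell_a)=0$ and the following property. If $q$ is at position $(i,j)$, $h_a(q)<\Delta$, and $i+h_a(q)\le\Delta+1$, then $q$ is an $a$-element.*

*Proof.* For $q$ at position $(i,j)$, put $h_a(q)=j$ if $q$ is an $a$-element, and
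$$h_a(q)=\max\bigl(j,\ \min(\Delta,\ \Delta+2-i)\bigr)$$
otherwise. The stated property is immediate. Both expressions are monotone by Lemma 1, and they coincide outside $W$. So monotonicity could fail only between an $a$-element and a $b$-element with $b\ne a$. Such elements are incomparable by (P3). ∎

### 4.2 Encoding the Relation

**Lemma 4.** *$\mathrm{QCSP}(A;R)$ reduces to $\mathrm{QCSP}(\mathbf G(\mathbf Q),D)$.*

*Proof.* For $h\in\{0,2,4\}$, let
$$T_h=\{(i,j)\mid i+j\ge\Delta+h\ \text{ or }\ \max(i,j)=\Delta\},$$
ordered by $\preceq$. An *$h$-sheet* has a variable for each point of $T_h$ with two even coordinates. It has an edge atom for any two such points that differ by at most 2 in each coordinate.

The midpoint of two adjacent points is $\succeq$ both of them, and it belongs to $T_h$. This is clear if both have height at least $\Delta+h$. Otherwise both lie on the line $i=\Delta$, or both lie on the line $j=\Delta$. Consequently, a monotone map $T_h\to\mathbf Q$ that sends the variables of the sheet to minimal elements satisfies all its atoms in $\mathbf G(\mathbf Q)$.

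Given a sentence $\psi$ over $(A;R)$, we build a sentence $\phi$. It begins with $\forall z_0\forall z_1$ and then follows the prefix of $\psi$. It consists of the following sheets, and in all of them the corner $(0,\Delta)$ is the variable $z_0$.

- For each universal variable $x$ of $\psi$, a 0-sheet whose corner $(\Delta,0)$ is $x$. Its other variables are existential variables introduced for $x$.
- For each existential variable $y$ of $\psi$, a 2-sheet whose corner $(\Delta,0)$ is $z_1$. Its other variables are existentially quantified in place of $y$.
- For each atom $R(v_1,\dots,v_k)$ of $\psi$, a 4-sheet whose corner $(\Delta,0)$ is $z_1$. For each $m\in[k]$, its point $\sigma_m$ is identified with the point $\sigma_m$ of the sheet of $v_m$. Its other variables are existentially quantified last.

**Claim 1.** *If $\phi$ is true, then $\psi$ is true.*

Fix a winning strategy for $\phi$. Let Abelard play $r$ for $z_0$, play $\ell_{a_0}$ for $z_1$, and play $\ell_{a_x}$ for each $x$, where $a_x$ is his move in the game for $\psi$.

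We first show that each point $t=(i,j)$ of a sheet is played at a position $\sqsubseteq t$. The positions of adjacent vertices of $\mathbf G(\mathbf Q)$ differ by at most 2 in each coordinate. If $0<i<\Delta$, then $t$ is adjacent to the point $(i-2,\min(j+2,\Delta))$ of the sheet, and the only point with $i=0$ is $z_0$. By induction on $i$, the first coordinate of the position played at $t$ is at most $i$; for $i=\Delta$ this is trivial. The second coordinate is symmetric.

In an $h$-sheet, consider the point $e_h=(2k+h,\Delta-2k)$. Since $e_h\sqsubseteq\tau_m$ for all $m$, the element played there determines a full tuple $w\in R$. This tuple is constant if $h\le2$.

The point $e_h$ is joined to $\sigma_m$ by a path of points $\sqsubseteq\sigma_m$. Along each edge of this path, the two elements played and their common upper bound are at positions $\sqsubseteq\tau_m$. So they agree in coordinate $m$. Hence the element played at $\sigma_m$ has $m$-th coordinate $w_m$.

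In the sheet of a universal variable $x$, the point $e_0$ is joined to $(\Delta,0)$ by edges between points $(i,j)$ and $(i-2,j+2)$ of height $\Delta$. A common upper bound of the two elements played is at a position $\sqsubseteq(i-1,j+1)$. Since $(i,j+1)$ and $(i-1,j+2)$ belong to $W$, the tuple does not change along the edge. Hence $w=\bar a_x$.

In the game for $\psi$, let Eloise answer $y$ with the entry of the constant tuple of its sheet. For an atom $R(v_1,\dots,v_k)$, the identification at $\sigma_m$ shows that the tuple $w\in R$ of its sheet has the value of $v_m$ in coordinate $m$. So Eloise wins, and the claim is proved.

**Claim 2.** *If $\psi$ is true, then $\phi$ is true.*

Eloise runs a winning strategy for $\psi$, reading a move $\ell_a$ as $a$ and a move $r$ as $a_0$. This associates a tuple $w\in R$ with each sheet: the constant tuple of the value of a variable, or the tuple of arguments of an atom.

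She plays each sheet according to one of four maps $T_h\to\mathbf Q$, chosen by the ports at its two corners. For $t=(i,j)$, write $\mu=\min(i,j)$, $\nu=\max(i,j)$, and $\nu'=\min(\Delta,\max(\nu,\mu+2))$.

| Port at $(0,\Delta)$ | Port at $(\Delta,0)$ | Image of $t=(i,j)$ |
|---|---|---|
| $r$ | $\ell_b$ | $[t,\bar b]$ if $t\in\{(\Delta,0),(\Delta,1)\}$, and $[t,w]$ otherwise |
| $r$ | $r$ | $[(\mu,\nu),w]$ |
| $\ell_a$ | $r$ | $[(j,i),\bar a]$ |
| $\ell_a$ | $\ell_b$ | $[(\nu',\mu),\bar a]$ if $i\le j$, and $[(\nu',\mu),\bar b]$ otherwise |

These elements exist. Indeed, a nonconstant $w$ occurs only for $h=4$, and wherever it is used at height at most $\Delta+2$, no coordinate is visible. Each map sends the corners to the prescribed ports, and the variables of the sheet to minimal elements. On positions, all four maps are monotone by Lemma 1. It remains to check the two rows that use two tuples.

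In the first row, $w=\bar b$ if $h=0$. If $h\ge2$, the only other point of $T_h$ comparable to $(\Delta,0)$ or $(\Delta,1)$ is $(\Delta,2)$, where no coordinate is visible.

In the last row, a point with $i<j$ is incomparable to a point with $i>j$, by Lemma 1. A point with $i=j$ has $i\ge\Delta/2>\rho$ and is sent to height at least $\Delta+2$. So no coordinate is visible at its image, by (P2).

Finally, the maps agree on the identified points. If $z_0$ is played at $r$, then $\sigma_m$ is sent to $[\sigma_m,w]$, which depends only on $w_m$. If $z_0$ is played at $\ell_a$, then $\sigma_m=(i,j)$ is sent to $[(j,i),\bar a]$ in every sheet, because $j\ge i+2$. Each move of Eloise depends only on earlier moves, so she wins. This proves the claim and the lemma. ∎

### 4.3 Decoding Arbitrary Sentences

We now reduce $\mathrm{QCSP}(\mathbf Q,D)$ to $\mathrm{QCSP}(A;R)$.

*In this subsection, $\phi$ is a sentence over $\{\le\}$, evaluated on $\mathbf Q$ with ports $D$, and $X$ is its set of universal variables.* We assume $X\neq\emptyset$, since otherwise a constant assignment satisfies $\phi$.

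For $x\in X$, let $\delta_x$ be the largest $\Delta$-labelling with $\delta_x(x)=0$. Let $\gamma$ be the largest $\Delta$-labelling such that $\gamma(u)\le\delta_x(u)$ whenever $x\in X$ and $u$ precedes $x$. Intuitively, $\delta_x$ measures the distance from $x$, and $\gamma$ records what Eloise must concede because she moves before $x$ is known.

**Lemma 5.** *Let $\pi$ be a play that follows a winning strategy. Let $h\colon\mathbf Q\to\mathbf F_\Delta$ be monotone, with $h(p)=0$ for some port $p$. Then $h\circ\pi\le\gamma$, and $h\circ\pi\le\delta_x$ for every $x\in X$ with $\pi(x)=p$.*

*Proof.* The map $h\circ\pi$ is a $\Delta$-labelling, which gives the second statement. If $u$ precedes $x$, then some play $\pi'$ following the same strategy has $\pi'(u)=\pi(u)$ and $\pi'(x)=p$. Hence $h(\pi(u))\le\delta_x(u)$, which gives the first. ∎

We apply this lemma to four kinds of maps. For an element at position $(i,j)$, the maps $i$ and $\Delta-j$ vanish at $r$, while $j$ and $h_a$ vanish at $\ell_a$.

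The *list* of a variable $v$ consists of the numbers $\delta_x(v)$ for $x\in X$, together with three copies of $\gamma(v)$. Let $n_1\le n_2\le n_3$ be its three smallest entries. We call $\phi$ *separated* if every variable satisfies

- **(S1)** $n_1+n_2\ge\Delta$;
- **(S2)** $n_1+n_3\ge\Delta+2$ or $n_3=\Delta$.

**Lemma 6.** *If $\phi$ is true, then $\phi$ is separated.*

*Proof.* Fix $v$. The labelling $\min_{x\in X}\delta_x$ obeys the bounds that define $\gamma$, so it is at most $\gamma$. We may therefore take the first entry to be $n_1=\delta_z(v)$ with $z\in X$.

Let Abelard play $r$ for $z$, and ports other than $r$ for the remaining variables. Suppose a winning strategy places $v$ at $(i,j)$. Lemma 5 gives $i\le n_1$, $\Delta-j\le n_1$, and $j\le n_2$. Condition (S1) follows.

Now fix $a\ne b$ in $A$. If the second entry comes from a universal variable, let Abelard play $\ell_a$ for that variable. Likewise, let him play $\ell_b$ for the variable of the third entry, if there is one. By Lemma 5, the element $q$ played for $v$ satisfies $h_a(q)\le n_3$ and $h_b(q)\le n_3$. If (S2) failed, Lemma 3 would make $q$ both an $a$-element and a $b$-element, which is impossible. ∎

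Assume from now on that $\phi$ is separated. For $Y\subseteq X$, define
$$\delta_Y=\min\bigl(\{\gamma\}\cup\{\delta_x\mid x\in Y\}\bigr),\qquad p_Y(v)=\bigl(\delta_Y(v),\ \delta_{X\setminus Y}(v)\bigr).$$
We think of $Y$ as the set of variables played at $r$, and of $p_Y(v)$ as the best position for $v$. We record three facts.

- Every atom $v\le v'$ gives $p_Y(v)\preceq p_Y(v')$, by Lemma 1.
- By (S1), $p_Y(x)=(0,\Delta)$ for $x\in Y$, and $p_Y(x)=(\Delta,0)$ for $x\in X\setminus Y$.
- If $v$ precedes $x$, then $\gamma(v)\le\delta_x(v)$, so $p_Y(v)$ does not depend on whether $x\in Y$. Thus Eloise knows $p_Y(v)$ when she assigns $v$.

For $z\in X$, the *$z$-game* is the restriction of the game for $\phi$ in which Abelard plays $r$ for $z$ and ports $\ell_a$ for all other universal variables, and Eloise must place each variable $v$ at $p_{\{z\}}(v)$.

Since the positions are fixed, the $z$-game is described by a sentence $\psi_z$ over $(A;R)$, obtained from $\phi$ as follows.

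- Delete $z$, and read every other universal variable $x$ as the tuple $(x,\dots,x)$.
- Replace each existential variable $v$ by a $k$-tuple of existential variables constrained by $R$. Equate its entries if $p_{\{z\}}(v)$ has height at most $\Delta+2$.
- Replace each atom $v\le v'$ by equalities between the corresponding entries with index in $I(p_{\{z\}}(v)\sqcup p_{\{z\}}(v'))$. This index set is empty if the atom contains $z$.

Then $\psi_z$ is true if and only if Eloise wins the $z$-game.

**Lemma 7.** *A separated sentence $\phi$ is true if and only if $\psi_z$ is true for every $z\in X$. Consequently, $\mathrm{QCSP}(\mathbf Q,D)$ reduces to $\mathrm{QCSP}(A;R)$.*

*Proof.* Suppose that $\phi$ is true, and let Abelard play as in the $z$-game. By Lemma 5, a winning strategy places each $v$ at a position $\sqsubseteq p_{\{z\}}(v)$. Raising each move to $p_{\{z\}}(v)$ wins the $z$-game, by Lemma 2.

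Conversely, suppose that Eloise wins all $z$-games. In the game for $\phi$, let $Y$ be the set of variables that Abelard plays at $r$. For $x\notin Y$, let $\ell_{a_x}$ be his move, and for $x\in Y$ put $a_x=a_0$. Eloise runs all her strategies in parallel, against the moves $\ell_{a_x}$. This gives a winning play $\pi_z$ of the $z$-game for each $z$.

She places each variable $v$ at $t=(i,j)=p_Y(v)$. There are three cases.

*(a) $i\le\rho$.* By (S1), $i$ is the smallest entry in the list of $v$, and all other entries are at least $\Delta-\rho=\rho+2$. So $i=\delta_z(v)$ for a unique $z\in Y$. Since $X\setminus Y\subseteq X\setminus\{z\}$, we have $p_{\{z\}}(v)\sqsubseteq t$. Eloise plays $\pi_z(v)$ raised to $t$.

*(b) $t\in W$.* We claim that $j<\gamma(v)$, and that exactly one $x\in X\setminus Y$ has $\delta_x(v)=j$. Otherwise the list of $v$ contains three entries with values $i,j,j$, so that $n_1+n_3\le i+j\le\Delta+1$. Then (S2) gives $n_3=\Delta$. Since $j<\Delta$, this forces $i=\Delta$ and $j\le1$. Hence $n_1+n_2\le2$, contradicting (S1). Eloise plays $[t,\bar a_x]$.

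*(c) Neither (a) nor (b) holds.* By (P2), there is a single element at $t$, and Eloise plays it.

The first two rules agree when both apply. Indeed, $h_{a_x}\circ\pi_z$ is a $\Delta$-labelling that vanishes at $x$. Hence $h_{a_x}(\pi_z(v))\le\delta_x(v)=j<\Delta$. The position of $\pi_z(v)$ has first coordinate $i$, and $i+j\le\Delta+1$. By Lemma 3, $\pi_z(v)$ is an $a_x$-element.

The rules use only earlier moves: we have $\delta_z(v)<\gamma(v)$ in (a) and $\delta_x(v)<\gamma(v)$ in (b), so $v$ does not precede $z$ or $x$. On universal variables, the rules reproduce the moves of Abelard.

It remains to check an atom $v\le v'$. Put $s=p_Y(v)\sqcup p_Y(v')$. There is nothing to check if $I(s)=\emptyset$. By (P2), two cases remain.

If the first coordinate of $s$ is at most $\rho$, then rule (a) applies to both variables. It selects the same $z$, because $\delta_z(v)\le\rho$ implies $\delta_z(v')\le\rho+1$. The atom holds in $\pi_z$, and hence after raising, by Lemma 2.

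If $s\in W$, then rule (b) applies to both variables. By Lemma 1, one of the labellings whose minimum is $\delta_{X\setminus Y}$ attains this minimum at both $v$ and $v'$. So the rule selects the same $x$, and the atom holds. Thus $\phi$ is true.

The reduction computes the labellings, rejects if $\phi$ is not separated (Lemma 6), and otherwise outputs $\bigwedge_{z\in X}\psi_z$. ∎

### 4.4 Universality

Let $L=2|Q|$. We obtain $\mathbf P$ from $\mathbf Q$ by attaching to each port $p$ a copy $p_0,\dots,p_L$ of $\mathbf F_L$, with $p_L=p$. We call this copy the *leg* of $p$, and $p_0$ its *tip*. Since $p$ is minimal both in $\mathbf Q$ and in its leg, no further comparabilities arise, and $\mathbf P$ has depth at most 3. *Folding* each leg onto its port is a monotone retraction $\mathbf P\to\mathbf Q$.

**Lemma 8.** *Each of the following problems reduces to the next:*
$$\mathrm{QCSP}(\mathbf G(\mathbf Q),D),\qquad \mathrm{QCSP}(\mathbf G(\mathbf P)),\qquad \mathrm{QCSP}(\mathbf P),\qquad \mathrm{QCSP}(\mathbf Q,D).$$

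*Proof.* *First reduction.* The graph $\mathbf G(\mathbf P)$ is the connected graph $\mathbf G(\mathbf Q)$ with a pendant path of length $|Q|$ at each port. Every vertex is within distance $|Q|$ of a port. Replace each $\forall x$ by $\forall x'$, and join $x'$ to $x$ by a path of length $|Q|$. The remaining variables of this path, including $x$, are existential variables introduced for $x'$.

If the original sentence is true, Eloise walks from $x'$ to a port and follows her strategy. Conversely, if Abelard plays tips, then each $x$ stays on the corresponding leg. So folding turns a winning strategy for the new sentence into one for the original.

*Second reduction.* Replace each edge atom on $v,v'$ by $v\le u\wedge v'\le u$, where $u$ is a fresh existential variable quantified last. Replace each $\forall x$ by $\forall x'$, make $x$ an existential variable introduced for $x'$, and add the atom $x\le x'$.

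If the original sentence is true, Eloise chooses a minimal element below $x'$ and follows her strategy. Conversely, let Abelard play minimal elements, which forces $x=x'$. The original variables occur only on the left of atoms. So Eloise may lower their values to minimal elements, and she wins the original game.

*Third reduction.* Given $\phi$ and a universal variable $x$, let $\lambda_x$ be the largest $(L+1)$-labelling that vanishes at $x$. Put $Z_x=\{v\mid\lambda_x(v)\le L\}$.

For a port $p$, the map that sends $p_i$ to $i$, and everything outside the leg of $p$ to $L+1$, is a monotone map $\mathbf P\to\mathbf F_{L+1}$. Hence a winning play that sends $x$ to the tip $p_0$ sends all of $Z_x$ into the leg of $p$.

Different legs are disjoint, and there are at least two of them. So $\phi$ is false if some variable in $Z_x$ precedes $x$, or if $Z_x\cap Z_{x'}\ne\emptyset$ for distinct universal variables $x,x'$. In these cases we reject. Otherwise we output the sentence $\phi'$ obtained by identifying all variables in $Z_x$ with $x$, for every universal variable $x$.

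If $\mathbf P\models\phi$, then playing against tips and folding wins the game for $\phi'$ on $(\mathbf Q,D)$.

For the converse, note that every $q\in P$ admits a monotone map $f\colon\mathbf F_L\to\mathbf P$ with $f(0)=q$ and $f(L)\in D$. For $q=p_i$, take $f(n)=p_{\max(i,n)}$. For $q\in Q$, follow a path of comparabilities to a port, using two steps of the fence for each step of the path.

When Abelard plays $q$ for $x$, Eloise fixes such a map $f$ and plays $f(\lambda_x(v))$ for each $v\in Z_x$. On the variables outside the sets $Z_x$ she follows her strategy for $\phi'$, reading the move of Abelard as $f(L)$. Atoms inside $Z_x$ hold because $f$ is monotone. In any other atom, a variable from $Z_x$ has label $L$, and therefore has the value $f(L)$ that $x$ has in $\phi'$. So Eloise wins. ∎

We are now ready to state the main result.

**Theorem 1.** *For every template $\mathbf A$ there are a finite poset $\mathbf P$ of depth at most 3 and a finite reflexive undirected graph $\mathbf G$ such that $\mathrm{QCSP}(\mathbf A)$, $\mathrm{QCSP}(\mathbf P)$, and $\mathrm{QCSP}(\mathbf G)$ are equivalent under polynomial-time many-one reductions. For each $n\ge1$, the same holds for their restrictions to $\Pi_{2n}$ sentences.*

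*Proof.* By Proposition 1, we may assume that $\mathbf A=(A;R)$ with $R$ reflexive. Take $\mathbf P$ as above and $\mathbf G=\mathbf G(\mathbf P)$. Lemmas 4, 8, and 7 give a cycle of reductions
$$\mathrm{QCSP}(A;R)\to\mathrm{QCSP}(\mathbf G(\mathbf Q),D)\to\mathrm{QCSP}(\mathbf G)\to\mathrm{QCSP}(\mathbf P)\to\mathrm{QCSP}(\mathbf Q,D)\to\mathrm{QCSP}(A;R).$$
All of them preserve $\Pi_{2n}$ sentences. ∎

**Corollary 1.** *For each of* NP, coNP, DP, $\Theta_2^{\mathrm P}$, $\Pi_2^{\mathrm P}$, *and* PSPACE, *there are a poset of depth at most 3 and a reflexive undirected graph whose QCSPs are complete for that class. There is also a single such poset on which evaluating $\Pi_{2n}$ sentences is $\Pi_{2n}^{\mathrm P}$-complete for every $n\ge1$.*

*Proof.* Apply Theorem 1 to the templates in [17] for NP, in [22] for coNP, DP, and $\Theta_2^{\mathrm P}$, and in [21] for $\Pi_2^{\mathrm P}$. For PSPACE and for the last statement, apply it to the template of quantified 3-SAT [19]. ∎

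## 5 A Dichotomy in Depth Two

In this section, we classify the posets of depth at most 2 and deduce that Theorem 1 is tight. Cover graphs are regarded as undirected.

A *polymorphism* of a structure is a homomorphism from one of its powers to the structure itself. A *majority operation* is a ternary operation that returns the repeated argument whenever two arguments are equal. A *Taylor operation* is an idempotent operation that satisfies, for each argument position, an identity in two variables having different variables at that position on the two sides. We use four known results.

- **(K1)** A template with a majority polymorphism has its QCSP in P [2].
- **(K2)** If a relation is closed under a majority operation, then it contains every tuple whose restriction to each pair of coordinates belongs to the corresponding projection of the relation [1].
- **(K3)** A finite core without a Taylor polymorphism has an NP-complete CSP [5, 18].
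- **(K4)** If a finite connected poset has a monotone Taylor operation, then its order complex is simply connected [14].

**Theorem 2.** *Let $\mathbf P$ be a poset of depth at most 2 with $m\ge2$ elements. If $\mathbf P$ is disconnected, or if its cover graph has a spanning tree of the same diameter, then $\mathrm{QCSP}(\mathbf P)$ is in* P. *Otherwise $\mathrm{QCSP}(\mathbf P)$ is* NP*-hard, already for sentences with prefix $\forall^m\exists^*$.*

*Proof.* Suppose first that $\mathbf P$ is disconnected. Group the variables of a sentence into components connected through atoms. If some universal variable is not the first of its component, Abelard wins by playing it in a different component of $\mathbf P$. Otherwise Eloise wins by making each component constant. This can be tested in polynomial time.

Now let $\mathbf P$ be connected, with elements $p_1,\dots,p_m$, and let $d$ be the diameter of its cover graph. Let $\mathbf U$ be the power of $\mathbf P$ whose coordinates are indexed by the tuples $\alpha\in P^m$. Define $g_1,\dots,g_m\in U$ by $g_i(\alpha)=\alpha_i$.

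*Tractability.* Let $\mathbf T$ be a spanning tree of diameter $d$, with its edges ordered as in $\mathbf P$. The median operation of the tree is monotone. Indeed, if three arguments move upwards, their median crosses only edges that one of the arguments crosses in the same direction. So $\mathrm{QCSP}(\mathbf T)$ is in P by (K1). The identity is a surjective homomorphism $\mathbf T\to\mathbf P$. It therefore suffices to find a surjective homomorphism $\mathbf U\to\mathbf T$, for then $\mathbf P$ and $\mathbf T$ satisfy the same sentences.

Choose $p$ and $q$ at distance $d$ in the cover graph. The path $J$ of $\mathbf T$ from $p$ to $q$ has length $d$. Sending each element to the vertex of $J$ at the same distance from $p$ is a monotone map from $\mathbf P$ onto $J$.

Every path of $\mathbf T$ is a monotone image of $J$. A shorter path is isomorphic to a subpath of $J$, onto which $J$ retracts. A path of length $d$ is isomorphic to $J$. This is clear for odd $d$. For even $d$, the ends of all longest paths are at distance $d/2$ from the center of $\mathbf T$, so they are all minimal or all maximal. Thus any two elements of $\mathbf T$ lie in the image of a monotone map $\mathbf P\to\mathbf T$.

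Consider the relation
$$\{(f(g_1),\dots,f(g_m))\mid f\colon\mathbf U\to\mathbf T\text{ monotone}\}.$$
It is closed under the median. For $i\ne j$, its projection to the coordinates $i,j$ contains $(p_i,p_j)$: compose a suitable coordinate projection $\mathbf U\to\mathbf P$ with a monotone map $\mathbf P\to\mathbf T$ whose image contains $p_i$ and $p_j$. By (K2), the relation contains $(p_1,\dots,p_m)$. This gives the required surjection.

*Hardness.* An existential sentence $\theta(g_1,\dots,g_m)$ with constants is true in $\mathbf U$ if and only if it is true in every coordinate. That is, it is true if and only if
$$\mathbf P\models\forall x_1\ldots\forall x_m\,\theta(x_1,\dots,x_m).$$
So it suffices to show that the CSP of $(\mathbf U,\{g_1\},\dots,\{g_m\})$ is NP-hard.

Let $\mathbf C$ be the core of this structure. Its order is a retract of $\mathbf U$ containing $g_1,\dots,g_m$, and is therefore connected. By (K3), we are done unless $\mathbf C$ has a Taylor polymorphism. We assume that it has one and construct a spanning tree of diameter $d$.

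By (K4), the order complex of $\mathbf C$ is simply connected. The projection to the coordinate $(p_1,\dots,p_m)$ maps $\mathbf C$ onto $\mathbf P$. The order complex of $\mathbf P$ is its cover graph, so this projection lifts to the universal cover of that graph. The image of the lift is a finite tree $\mathbf T$. Ordering each edge of $\mathbf T$ like its image in $\mathbf P$, we obtain monotone surjections
$$\mathbf U\to\mathbf C\to\mathbf T\to\mathbf P.$$

The tree $\mathbf T$ has diameter at most $d$. To see this, take two of its elements. Choose preimages in $\mathbf U$ that are minimal or maximal, according as the two elements are. In each coordinate, these preimages are joined by a path of length at most $d$, and all these paths have the same parity and start in the same direction. Padding them to a common length gives a fence of length at most $d$ in $\mathbf U$, which maps to a walk in $\mathbf T$.

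Finally, run breadth-first search in the cover graph of $\mathbf P$ from the image of the central vertex or central edge of $\mathbf T$. The resulting spanning tree has diameter at most $d$, and hence exactly $d$. ∎

For example, the cover graph of the bowtie is a 4-cycle. It has diameter 2, while its spanning trees have diameter 3, so we recover [3, Theorem 1].

**Corollary 2.** *Unless* NP = coNP, *no poset of depth at most 2 has a* coNP*-complete QCSP. Hence Theorem 1 fails with 2 in place of 3.*

*Proof.* By Theorem 2, such a problem would be in P or NP-hard, and either alternative implies NP = coNP. ∎

## 6 Conclusion

We determined how the complexity of quantified conjunctive queries on a fixed poset relates to the general QCSP. In depth 2, the diameter of a spanning tree separates the tractable cases from the NP-hard ones. In depth 3, every QCSP occurs up to polynomial-time equivalence, and the same holds for reflexive undirected graphs. In particular, the dichotomies between P and NP-hardness known for special classes of graphs with loops do not extend to all such graphs, unless NP = coNP.

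We leave two questions. First, which complexities occur among the NP-hard posets of depth 2? Second, the width of our posets grows with the template. Is there a fixed width at which posets are already universal?
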